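\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Five dimensional stationary Navier-Stokes equations]{Local $\varepsilon$-regularity estimates with optimal exponents for the five dimensional stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a suitable weak solution of the five dimensional stationary Navier-Stokes equations satisfies a H\"older estimate, in the interior and up to a flat boundary, if the force is small and the velocity is small in $L^q$ at one scale for some $q>2$. The previously known range, due to Cui, was $q>5/2$. We also show that the estimate is false for $q=2$. The proofs use the energy flux through well chosen spheres and the construction of an exponentially thin jet.
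\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary incompressible Navier-Stokes equations
\begin{align}\label{NS}
\begin{cases}
u\cdot\nabla u-\Delta u+\nabla p=f\\
\nabla\cdot u=0
\end{cases}
\quad\text{in }\Omega,
\end{align}
for a velocity $u$, a pressure $p$ and a given force $f$. The domain $\Omega$ is the unit ball $B_1\subset\bR^5$ or the half ball $B_1^+=B_1\cap\{x_5>0\}$. In the second case we require
\begin{align}\label{BC}
u=0\quad\text{on }B_1\cap\{x_5=0\}.
\end{align}
We determine all exponents $q$ for which smallness of $\|u\|_{L^q(\Omega)}$ and of the force gives a uniform bound for $u$ in a smaller ball.

Criteria of this kind originate in the partial regularity theory of Scheffer \cite{Sch} and of Caffarelli, Kohn, and Nirenberg \cite{CKN} for the three dimensional time-dependent equations. For those equations, one-scale criteria involving the space-time $L^q$ norm of $u$ with $q>5/2$ were obtained by Wang, Wu, and Zhou \cite{WWZ} in the interior and by Dong and Wang \cite{DW} at the boundary.

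The stationary equations become supercritical in dimension five. Regular solutions were constructed by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR94,FR96} and Struwe \cite{St95}, and recently in arbitrarily high dimensions by Wang and Yang \cite{WY}. Whether every suitable weak solution in dimension five is regular remains open. Partial regularity was proved by Struwe \cite{St88} in the interior and by Kang \cite{K} at the boundary. Jia and \v{S}ver\'ak \cite{JS} gave an interior criterion that asks only for smallness of $\|u\|_{L^3(B_1)}$; see Li and Wang \cite{LW} for dimension six.

The work closest to ours is that of Cui \cite{Cui}. It shows, for both choices of $\Omega$, that $u$ is regular in $\Omega\cap B_{1/2}$ if $f\in L^q(\Omega)$ and
\begin{equation}\label{cui}
\int_\Omega|u|^q\,dx+\int_\Omega|f|^2\,dx<\varepsilon,\qquad \frac52<q<\frac{10}{3},
\end{equation}
and it leaves the case $q=5/2$ open. To our knowledge this range has not been lowered since. Two recent papers go in other directions. Li and Yu \cite{LY} proved interior regularity when $f=0$ and the Dirichlet energy is small on one ball, with no condition on the mean of $u$. Chen, Wang, Wang, Yang, and Yu \cite{CWWYY} removed isolated singularities at which the scaled Dirichlet energy or the scaled $L^3$ norm stays bounded. Neither result applies when $u$ is only known to be small in $L^q$ with $q\le5/2$.

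In Theorems \ref{thm1} and \ref{thm2} we answer the question in \cite{Cui} affirmatively and extend both criteria to every $q>2$, together with a H\"older estimate. In Theorem \ref{thm3} we show that no such estimate holds for $q\le 2$.

We now describe the arguments. The number $5/2$ arises when the cubic term in the local energy inequality is interpolated between $L^q$ and $H^1\subset L^{10/3}$ on a five dimensional ball. We instead estimate the energy flux through a single sphere, where $H^1\subset L^4$. For $q>2$ the term $u\cdot\nabla u$ is controlled in $L^s$ with $1/s=1/2+1/q<1$. The Stokes estimates then control the head pressure $p+|u|^2/2$ in $W^{1,s}$, up to the flat boundary, and this bound passes to most spheres. As a result, the flux is bounded by a power of $\|\nabla u\|_{L^2}$ smaller than two. This gives a Caccioppoli inequality, and H\"older continuity follows by comparison with the Stokes system and Campanato's theorem.

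For $q=2$ we construct an exact solution in a cone in $\bR^4\times\bR$. In the coordinates $(y,z)$, it is a jet of width $e^{-z}$ and speed $e^{2z}$, surrounded to leading order by the shear flow $-2|y|^{-2}e_5$. It is the sum of a convergent series whose first term solves the boundary layer equations. The second term would in general produce a nonzero constant velocity outside the jet, which would destroy the smallness of the scaled $L^2$ norm. We remove this constant by a positivity argument.

Several of these ideas have earlier sources. Gaining a dimension by choosing good spheres goes back at least to \cite{FR96}. It was used for scalar elliptic equations by Kontovourkis \cite{Ko} and by Bella and Sch\"affner \cite{BS}. For a scalar equation with a given divergence-free drift in $L^q$ in dimension $n$, it yields local boundedness when $q>(n-1)/2$. Counterexamples are due to Filonov and Shilkin \cite{FS} and, at the endpoint, to Albritton and Dong \cite{AD}. These scalar results guided ours, although here the drift is the solution itself and cannot be prescribed. Good spatial slices also appear in the $\varepsilon$-regularity proof of Albritton, Barker, and Prange \cite{ABP}. The first term of our series is an analogue of Schlichting's round jet \cite{Schl}, and the convergence proof uses the weighted norms of Nagumo \cite{Na}.

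Our results are the following. Suitable weak solutions are defined in Section \ref{sec2}.

\begin{theorem}\label{thm1}
Let $q>2$ and $m>5/2$. There are positive constants $\varepsilon$, $\alpha$, $N$, depending only on $q$ and $m$, with the following property. Let $\Omega=B_1$, $f\in L^m(\Omega)$, and let $(u,p)$ be a suitable weak solution of \eqref{NS} with
\begin{equation}\label{small}
\|u\|_{L^q(\Omega)}+\|f\|_{L^{5/3}(\Omega)}\le\varepsilon .
\end{equation}
Then $u$ is H\"older continuous in the closure of $\Omega\cap B_{1/2}$, and
\begin{equation}\label{est}
\|u\|_{C^\alpha(\overline{\Omega\cap B_{1/2}})}\le N(K+K^2),\qquad K=\|u\|_{L^q(\Omega)}+\|f\|_{L^m(\Omega)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $q>2$ and $m>5/2$. There are positive constants $\varepsilon$, $\alpha$, $N$, depending only on $q$ and $m$, with the following property. Let $\Omega=B_1^+$, $f\in L^m(\Omega)$, and let $(u,p)$ be a suitable weak solution of \eqref{NS}, \eqref{BC} satisfying \eqref{small}. Then $u$ is H\"older continuous in $\overline{B_{1/2}^+}$ and \eqref{est} holds.
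\end{theorem}

\begin{theorem}\label{thm3}
\textup{(i)} There are smooth solutions $(u_j,p_j)$ of \eqref{NS} in $B_2$ with $f=0$ such that
\[
\|u_j\|_{L^2(B_1)}+\|p_j\|_{L^1(B_1)}\to0\quad\text{and}\quad |u_j(0)|\to\infty .
\]
\textup{(ii)} There are solutions $(u_j,p_j)$ of \eqref{NS}, \eqref{BC} with forces $f_j$, all smooth in $\overline{B_1^+}$, such that
\[
\|u_j\|_{L^2(B_1^+)}+\|f_j\|_{L^\infty(B_1^+)}\to0\quad\text{and}\quad |u_j(e_5/4)|\to\infty .
\]
\end{theorem}

Taking $m=q$ in Theorems \ref{thm1} and \ref{thm2} recovers the criteria \eqref{cui}. By Theorem \ref{thm3}, both theorems are false for every $q\le2$. What fails is the estimate \eqref{est}. Our examples are smooth, so they do not decide whether a suitable weak solution with small $L^2$ norm can have a singular point.

Section \ref{sec2} collects notation and the tools common to the ball and the half ball. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sec3}, \ref{sec4}, and \ref{sec5}, respectively. The letter $N$ stands for a positive constant whose value may differ between occurrences.

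\section{Preliminaries}\label{sec2}

In this section $\Omega$ is either $B_1$, with $\Gamma=\emptyset$, or $B_1^+$, with $\Gamma=B_1\cap\{x_5=0\}$. We write $B(x_0,r)$ for an open ball, $B^+(x_0,r)=B(x_0,r)\cap\{x_5>0\}$, $B_r=B(0,r)$, and
\[
\Omega(x_0,r)=\Omega\cap B(x_0,r),\qquad \Omega_r=\Omega\cap B_r,\qquad S_r=\Omega\cap\partial B_r .
\]
The mean of $u$ over a set $E$ is $(u)_E$, and the head pressure is $H=p+|u|^2/2$. The quantities
\begin{align*}
C(x_0,r)&=r^{1-5/q}\|u\|_{L^q(\Omega(x_0,r))},\\
\tilde C(x_0,r)&=r^{1-5/q}\|u-(u)_{\Omega(x_0,r)}\|_{L^q(\Omega(x_0,r))},\\
F(x_0,r)&=\|f\|_{L^{5/3}(\Omega(x_0,r))}
\end{align*}
are invariant under the scaling
\begin{equation}\label{scal}
(u,p,f)\mapsto\big(Lu(x_0+Lx),\,L^2p(x_0+Lx),\,L^3f(x_0+Lx)\big),
\end{equation}
which preserves \eqref{NS}.

\begin{definition}
Let $f\in L^{5/3}(\Omega)$. A pair $(u,p)\in H^1(\Omega)\times L^1(\Omega)$ is a suitable weak solution if it satisfies \eqref{NS} in the sense of distributions, $u$ has zero trace on $\Gamma$, and
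\begin{align}\label{LEI}
2\int_\Omega|\nabla u|^2\psi\,dx\le\int_\Omega\big(|u|^2\Delta\psi+2Hu\cdot\nabla\psi+2f\cdot u\,\psi\big)\,dx
\end{align}
for every nonnegative $\psi\in C_0^\infty(B_1)$.
\end{definition}

This class contains the one considered in \cite{Cui}. We need the following known facts about the Stokes system
\begin{equation}\label{stokes}
-\Delta v+\nabla\pi=g,\quad\nabla\cdot v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{lemS}
Let $1<s<\infty$ and $g\in L^s(\Omega)$.

\textup{(i)} There is a solution $(v,\pi)\in W^{2,s}(\Omega)\times W^{1,s}(\Omega)$ of \eqref{stokes} with $\|v\|_{W^{2,s}(\Omega)}\le N(s)\|g\|_{L^s(\Omega)}$.

\textup{(ii)} Let $(v,\pi)\in W^{1,s}(\Omega)\times L^1(\Omega)$ be any weak solution of \eqref{stokes}. If $g\in W^{k,s}(\Omega)$ for an integer $k\ge0$, then
\begin{equation}\label{loc}
\|v\|_{W^{k+2,s}(\Omega_{1/2})}+\|\nabla\pi\|_{W^{k,s}(\Omega_{1/2})}\le N(k,s)\big(\|g\|_{W^{k,s}(\Omega)}+\|v\|_{L^1(\Omega)}\big).
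\end{equation}
Moreover, for $1/2\le r<R\le1$,
\begin{equation}\label{press}
\|\nabla\pi\|_{L^s(\Omega_r)}\le N(s)\big(\|g\|_{L^s(\Omega_R)}+(R-r)^{-2}\|v\|_{L^s(\Omega_R)}\big).
\end{equation}
\end{lemma}

\begin{proof}
For (i), extend $g$ by zero to a fixed smooth bounded domain that contains $\Omega$ and has $\Gamma$ in its boundary, and solve the Dirichlet problem there \cite[Theorem IV.6.1]{Ga}. Estimate \eqref{loc} is \cite[Theorem 3.8]{K}; for the interior case see \cite{ST}.

To get \eqref{press}, cover $\Omega_r$ by balls, and by half balls centered on $\Gamma$, with radii comparable to $R-r$, whose doubles lie in $\Omega_R$ and have bounded overlap. Apply the scaled form of \eqref{loc} with $k=0$ to each of them, use H\"older's inequality, and sum the $s$-th powers.
\end{proof}

For a suitable weak solution we have $u\in L^{10/3}(\Omega)$ and $u\cdot\nabla u\in L^{5/4}(\Omega)$. Hence \eqref{press} gives $p\in W^{1,5/4}(\Omega_r)\subset L^{5/3}(\Omega_r)$ for $r<1$. In particular $Hu\in L^1(\Omega_r)$.

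The next two lemmas bound the Dirichlet energy by the flux through a sphere and estimate this flux.

\begin{lemma}\label{lemE}
Let $(u,p)$ be a suitable weak solution and $c\in\bR$. For almost every $\rho\in(0,1)$,
\begin{equation}\label{flux}
\int_{\Omega_\rho}|\nabla u|^2\,dx\le\int_{S_\rho}\big(|\nabla u|+|H-c|\big)|u|\,dS+\int_{\Omega_\rho}|f||u|\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $u$ is divergence free and vanishes on $\Gamma$, we have $\int_\Omega u\cdot\nabla\psi=0$ and $\int_\Omega|u|^2\Delta\psi=-\int_\Omega\nabla|u|^2\cdot\nabla\psi$. Thus \eqref{LEI} implies
\[
\int_\Omega|\nabla u|^2\psi\,dx\le\int_\Omega\big(|\nabla u|+|H-c|\big)|u||\nabla\psi|\,dx+\int_\Omega|f||u|\psi\,dx .
\]
By mollification we may take $\psi=\min\{1,(\rho+\delta-|x|)_+/\delta\}$. Let $\delta\to0$ and apply the Lebesgue differentiation theorem in the radial variable.
\end{proof}

By H\"older's inequality it suffices to prove Theorems \ref{thm1} and \ref{thm2} for $q\le5/2$. Until the end of Section \ref{sec4} we therefore fix
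\begin{equation}\label{exps}
2<q\le\frac52,\qquad \frac1s=\frac12+\frac1q,\qquad\lambda=\frac{2(q-2)}{4-q}.
\end{equation}
Then $1<s\le10/9$ and $0<\lambda\le2/3$.

\begin{lemma}\label{lemF}
For $1/2\le\rho<1$, $g\in W^{1,s}(S_\rho)$ and $v\in H^1(S_\rho)$,
\[
\int_{S_\rho}|g||v|\,dS\le N(q)\|g\|_{W^{1,s}(S_\rho)}\|v\|_{L^q(S_\rho)}^\lambda\|v\|_{H^1(S_\rho)}^{1-\lambda}.
\]
\end{lemma}

\begin{proof}
The set $S_\rho$ is a four dimensional sphere or hemisphere. So $H^1(S_\rho)\subset L^4(S_\rho)$ and $W^{1,s}(S_\rho)\subset L^{s^*}(S_\rho)$ with $1/s^*=1/4+1/q$, uniformly in $\rho$. H\"older's inequality applies because
\[
\frac1{s^*}+\frac\lambda q+\frac{1-\lambda}4=\frac12+\frac1q+\frac{q-2}{2q}=1.\qedhere
\]
\end{proof}

Finally, we recall an iteration lemma \cite[Chapter V, Lemma 3.1]{Gi}.

\begin{lemma}\label{lemI}
Let $\phi\ge0$ be bounded on $[1/2,1]$, and let $A\ge0$, $b>0$. If $\phi(r)\le\frac12\phi(R)+A(R-r)^{-b}$ whenever $1/2\le r<R\le1$, then $\phi(1/2)\le N(b)A$.
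\end{lemma}

\section{Interior \texorpdfstring{$\varepsilon$}{epsilon}-regularity}\label{sec3}

In this section we prove Theorem \ref{thm1}. Let $(u,p)$ be a suitable weak solution in $\Omega=B_1$, and put
\[
\kappa=\|u\|_{L^q(\Omega)}+\|f\|_{L^{5/3}(\Omega)}.
\]
We keep the notation $\Omega_r$ and $S_r$ so that the computations can be reused for the half ball. The main step is the following Caccioppoli inequality, which requires no smallness.

\begin{lemma}\label{lem31}
We have $\|\nabla u\|_{L^2(\Omega_{1/2})}\le N(q)(1+\kappa)^{1/\lambda}\kappa$.
\end{lemma}

\begin{proof}
Let $\Phi(r)=\kappa+\|\nabla u\|_{L^2(\Omega_r)}$. Fix $1/2\le r<R\le1$, and set $h=R-r$ and $r'=r+h/2$. By H\"older's inequality,
\[
\|u\|_{H^1(\Omega_R)}\le N\Phi(R),\qquad\big\||u||\nabla u|\big\|_{L^s(\Omega_R)}\le\kappa\,\Phi(R).
\]
We apply \eqref{press} to $(u,p)$ on $\Omega_{r'}\subset\Omega_R$, with $g=f-u\cdot\nabla u$. Since $|\nabla H|\le|\nabla p|+|u||\nabla u|$, the Poincar\'e inequality then gives, for $c=(H)_{\Omega_{r'}}$,
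\[
\|H-c\|_{W^{1,s}(\Omega_{r'})}\le N\big(\kappa\,\Phi(R)+h^{-2}\kappa\big)\le Nh^{-2}(1+\kappa)\Phi(R).
\]

Consider the three functions $|H-c|^s+|\nabla H|^s$, $|u|^q$, and $|u|^2+|\nabla u|^2$. For each of them, the set of $\rho\in(r,r')$ for which its integral over $S_\rho$ exceeds $8/h$ times its integral over $\Omega_{r'}$ has measure at most $h/8$. The interval $(r,r')$ has length $h/2$. Also, for almost every $\rho$ the restrictions of $H$ and $u$ to $S_\rho$ are Sobolev functions whose tangential gradients are bounded by $|\nabla H|$ and $|\nabla u|$. Hence there is $\rho\in(r,r')$ for which \eqref{flux} holds and
\begin{gather*}
\|H-c\|_{W^{1,s}(S_\rho)}\le Nh^{-3}(1+\kappa)\Phi(R),\qquad\|u\|_{L^q(S_\rho)}\le Nh^{-1/2}\kappa,\\
\|u\|_{L^2(S_\rho)}+\|\nabla u\|_{L^2(S_\rho)}\le Nh^{-1/2}\Phi(R).
\end{gather*}
For this radius, Lemma \ref{lemF} yields
\[
\int_{S_\rho}|H-c||u|\,dS\le Nh^{-4}(1+\kappa)\kappa^\lambda\Phi(R)^{2-\lambda}.
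\]
The other two terms in \eqref{flux} satisfy
\begin{gather*}
\int_{S_\rho}|\nabla u||u|\,dS\le Nh^{-1}\kappa\,\Phi(R),\\
\int_{\Omega_\rho}|f||u|\,dx\le\kappa\|u\|_{L^{5/2}(\Omega_R)}\le N\kappa\,\Phi(R).
\end{gather*}
Since $\kappa\le\Phi(R)$, we have $\kappa^2\le\kappa\,\Phi(R)\le\kappa^\lambda\Phi(R)^{2-\lambda}$. Therefore, by \eqref{flux} and Young's inequality,
\[
\Phi(r)^2\le Nh^{-4}(1+\kappa)\kappa^\lambda\Phi(R)^{2-\lambda}\le\frac12\Phi(R)^2+Nh^{-8/\lambda}(1+\kappa)^{2/\lambda}\kappa^2 .
\]
The function $\Phi$ is bounded because $u\in H^1(\Omega)$, so Lemma \ref{lemI} completes the proof.
\end{proof}

It follows that a small solution differs from a Stokes flow by a quadratic error and the contribution of the force.

\begin{lemma}\label{lem32}
If $\kappa\le64$, then $u=v+w$ in $\Omega_{1/4}$, where
\begin{equation}\label{dec}
\|v\|_{C^1(\overline{\Omega_{1/4}})}\le N\kappa,\qquad\|w\|_{L^q(\Omega_{1/4})}\le N\big(\kappa^2+\|f\|_{L^{5/3}(\Omega)}\big),
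\end{equation}
and $N=N(q)$.
\end{lemma}

\begin{proof}
Let $g=(f-u\cdot\nabla u)\mathbf 1_{\Omega_{1/2}}$. By Lemma \ref{lem31} and the embedding $H^1\subset L^{10/3}$,
\[
\|g\|_{L^{5/4}(\Omega)}\le N\big(\kappa^2+\|f\|_{L^{5/3}(\Omega)}\big).
\]
Let $w$ be the velocity given by Lemma \ref{lemS}(i) for this $g$. Its bound follows from $W^{2,5/4}\subset L^{5/2}\subset L^q$. The field $v=u-w\in W^{1,5/4}(\Omega)$ solves the homogeneous Stokes system in $\Omega_{1/2}$, vanishes on $\Gamma$, and satisfies $\|v\|_{L^1(\Omega_{1/2})}\le N\kappa$. Its $C^1$ bound follows from the scaled form of \eqref{loc} with $k$ large.
\end{proof}

\begin{lemma}\label{lem33}
There is $N_1=N_1(q)\ge1$ such that the following holds. If $x_0\in\overline{\Omega_{1/2}}$, $0<r\le1/2$ and $C(x_0,r)+F(x_0,r)\le1$, then for $0<\gamma\le1/64$,
\begin{align}
C(x_0,\gamma r)&\le N_1\gamma\, C(x_0,r)+N_1\gamma^{-3/2}\big(C(x_0,r)^2+F(x_0,r)\big),\label{d1}\\
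\tilde C(x_0,\gamma r)&\le N_1\gamma^2C(x_0,r)+N_1\gamma^{-3/2}\big(C(x_0,r)^2+F(x_0,r)\big).\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Write $C=C(x_0,r)$ and $F=F(x_0,r)$, and note that $(C+F)^2\le2C^2+2F$. We rescale $B(x_0,r)\subset B_1$ to the unit ball by \eqref{scal} and apply Lemma \ref{lem32}. This gives $u=v+w$ in $E=\Omega(x_0,r/64)$ with
\begin{equation}\label{dec2}
\begin{gathered}
r\sup_E|v|+r^2\sup_E|\nabla v|\le N(C+F),\\
r^{1-5/q}\|w\|_{L^q(E)}\le N(C^2+F).
\end{gathered}
\end{equation}
The set $\Omega(x_0,\gamma r)\subset E$ is convex. Hence $v$ contributes at most $N\gamma(C+F)$ to $C(x_0,\gamma r)$ and at most $N\gamma^2(C+F)$ to $\tilde C(x_0,\gamma r)$. The contribution of $w$ to either quantity is at most $N\gamma^{1-5/q}(C^2+F)$. Since $1-5/q>-3/2$, both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\sigma=\min\{1/2,\,2-5/m\}$ and $\beta=1-\sigma/10$. Fix $x_0\in\overline{\Omega_{1/2}}$ and omit it from the notation. For $r\le1/2$, \eqref{small} and H\"older's inequality give
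\begin{equation}\label{Fb}
F(r)\le\varepsilon,\qquad F(r)\le NKr^{1+\sigma}.
\end{equation}
Choose successively $\theta\le1/64$, $\varepsilon_1$ and $\varepsilon$, all positive, so that
\[
N_1\theta\le\frac{\theta^\beta}4,\qquad N_1\theta^{-3/2}\varepsilon_1\le\frac{\theta^\beta}4,\qquad N_1\theta^{-3/2}\varepsilon\le\frac{\varepsilon_1}3 .
\]
Let $r_j=\theta^j/2$. Then $C(r_0)\le3\varepsilon\le\varepsilon_1$. If $C(r_j)\le\varepsilon_1$, then \eqref{d1} gives
\begin{equation}\label{it}
C(r_{j+1})\le\tfrac12\theta^\beta C(r_j)+N_1\theta^{-3/2}F(r_j)\le\varepsilon_1 .
\end{equation}
By induction \eqref{it} holds for all $j$. By \eqref{Fb}, the numbers $a_j=\theta^{-j\beta}C(r_j)$ satisfy $a_0\le3K$ and $a_{j+1}\le a_j/2+NK$, so $a_j\le NK$. For $r_{j+1}<r\le r_j$ we have $C(r)\le\theta^{-3/2}C(r_j)$. Consequently,
\[
C(r)+F(r)\le1\quad\text{and}\quad C(r)\le NKr^\beta\qquad\text{for }0<r\le1/2 .
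\]

Now let $r$ be so small that $\gamma=r^{\sigma/5}\le1/64$. Since $2\beta\ge1+\sigma$, inequality \eqref{d2} gives
\[
\tilde C(r^{1+\sigma/5})\le N(K+K^2)\big(r^{1+3\sigma/10}+r^{1+7\sigma/10}\big).
\]
Thus $\tilde C(\rho)\le N(K+K^2)\rho^{1+\alpha}$ with $\alpha=\sigma/(10+2\sigma)$, for all $\rho$ below a threshold depending only on $m$. Equivalently,
\[
\int_{\Omega(x_0,\rho)}|u-(u)_{\Omega(x_0,\rho)}|^q\,dx\le N(K+K^2)^q\rho^{5+q\alpha}.
\]
This holds for every $x_0\in\overline{\Omega_{1/2}}$, and $\|u\|_{L^q(\Omega)}\le K$. Campanato's theorem \cite[Chapter III]{Gi} gives \eqref{est}.
\end{proof}

\section{Boundary \texorpdfstring{$\varepsilon$}{epsilon}-regularity}\label{sec4}

We turn to Theorem \ref{thm2}. Let $(u,p)$ be a suitable weak solution of \eqref{NS}, \eqref{BC} in $\Omega=B_1^+$, and define $\kappa$ as before. The flat boundary carries no flux in \eqref{flux}, and \eqref{press} holds up to it. So the first two steps are unchanged.

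\begin{lemma}\label{lem41}
We have $\|\nabla u\|_{L^2(B^+_{1/2})}\le N(q)(1+\kappa)^{1/\lambda}\kappa$. If $\kappa\le64$, then $u=v+w$ in $B^+_{1/4}$ with the bounds \eqref{dec}.
\end{lemma}

\begin{proof}
The proofs of Lemmas \ref{lem31} and \ref{lem32} use the shape of $\Omega$ only through Lemmas \ref{lemS}, \ref{lemE}, \ref{lemF} and through the Sobolev and Poincar\'e inequalities on $\Omega_r$, $1/2\le r\le1$. The three lemmas were proved for $B_1^+$ as well, and the two inequalities hold uniformly on these half balls. Both proofs therefore apply as written.
\end{proof}

\begin{lemma}\label{lem42}
The statement of Lemma \ref{lem33} holds for $\Omega=B_1^+$.
\end{lemma}

\begin{proof}
It suffices to find a decomposition satisfying \eqref{dec2}, since $\Omega(x_0,\gamma r)$ is again convex. Let $x^*$ be the projection of $x_0$ onto $\{x_5=0\}$.

{\bf Case 1: $|x_0-x^*|\ge r/16$.} Then $B(x_0,r/16)\subset\Omega(x_0,r)$. After rescaling this ball to $B_1$ we have
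\[
\kappa\le16^{3/2}\big(C(x_0,r)+F(x_0,r)\big)\le64 .
\]
Lemma \ref{lem32} gives \eqref{dec2} on $B(x_0,r/64)$.

{\bf Case 2: $|x_0-x^*|<r/16$.} Then
\[
\Omega(x_0,r/64)\subset B^+(x^*,r/8)\subset B^+(x^*,r/2)\subset\Omega(x_0,r).
\]
After rescaling $B^+(x^*,r/2)$ to $B_1^+$ we have $\kappa\le2^{3/2}(C(x_0,r)+F(x_0,r))$. Lemma \ref{lem41} gives a decomposition on $B^+(x^*,r/8)$, and its restriction satisfies \eqref{dec2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The proof of Theorem \ref{thm1} uses only \eqref{d1}, \eqref{d2}, \eqref{Fb} at points $x_0\in\overline{\Omega_{1/2}}$, and Campanato's theorem on $\Omega_{1/2}$. The first two inequalities hold by Lemma \ref{lem42}, the third is unchanged, and Campanato's theorem holds on the Lipschitz domain $B^+_{1/2}$. Hence \eqref{est} follows.
\end{proof}

\section{Failure of the estimate for \texorpdfstring{$q=2$}{q=2}}\label{sec5}

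In this section we prove Theorem \ref{thm3}. We first reduce \eqref{NS} to a sequence of ordinary differential systems. We solve them in Lemmas \ref{lem51} and \ref{lem52}, prove convergence in Lemma \ref{lem53}, and obtain the jet in Lemma \ref{lem54}.

Write $x=(y,z)\in\bR^4\times\bR$ and $r=|y|$. We look for a velocity $u=u^r(r,z)\,y/r+u^z(r,z)e_5$ and a pressure $p(r,z)$. Put $\omega=\partial_ru^z-\partial_zu^r$. If $u$ is divergence free, then in the components $(r,z)$,
\[
\Delta u=\big(-\partial_z\omega,\ r^{-3}\partial_r(r^3\omega)\big),\qquad u\cdot\nabla u=\tfrac12\nabla|u|^2+(-u^z\omega,\ u^r\omega).
\]
So, for $r>0$ and $f=0$, the system \eqref{NS} is equivalent to
\begin{equation}\label{axi}
\begin{aligned}
\partial_ru^z&=\omega+\partial_zu^r,&\partial_rH&=u^z\omega-\partial_z\omega,\\
r^{-3}\partial_r(r^3u^r)&=-\partial_zu^z,\qquad&r^{-3}\partial_r(r^3\omega)&=\partial_zH+u^r\omega .
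\end{aligned}
\end{equation}
We set $t=z+\log r$ and seek a solution of the form
\begin{equation}\label{series}
\big(r^2u^z,\ r^4H,\ ru^r,\ r^3\omega\big)=\sum_{k=0}^\infty r^{2k}U_k(t),\qquad U_k=(W_k,\Theta_k,V_k,G_k).
\end{equation}
Note that $\partial_z(r^ng(t))=r^ng'$ and $\partial_r(r^ng(t))=r^{n-1}(g'+ng)$. Hence \eqref{axi} holds formally if, with $U_{-1}=0$,
\begin{equation}\label{rec}
\begin{aligned}
W_k'+(2k-2)W_k&=G_k+V_{k-1}',\\
\Theta_k'+(2k-4)\Theta_k&=\textstyle\sum_{j=0}^kW_jG_{k-j}-G_{k-1}',\\
V_k'+(2k+2)V_k&=-W_k',\\
G_k'+2kG_k&=\Theta_k'+\textstyle\sum_{j=0}^kV_jG_{k-j}.
\end{aligned}
\end{equation}

We solve \eqref{rec} for complex $t$. For $0<\eta\le1$ let
\[
d(t)=\eta\big(3+(\re t)_+\big)-|\im t|,\qquad D_\eta=\{t\in\mathbb C:\ d(t)>0\}.
\]
The domain $D_\eta$ is simply connected, and it contains $t+[0,\infty)$ whenever it contains $t$. It is the union of the curves
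\[
\gamma_\vartheta(\tau)=\tau+i\vartheta\eta(3+\tau_+),\qquad\tau\in\bR,\quad-1<\vartheta<1 .
\]
For $k\ge1$ define
\[
I_kg(t)=\int_{-\infty}^te^{-2k(t-t')}g(t')\,dt',
\]
where the integral is taken along the curve $\gamma_\vartheta$ through $t$. Suppose that $g$ is holomorphic in $D_\eta$ and bounded on each half strip $\{\re t\le0,\ |\im t|\le c\}$ with $c<3\eta$. Then, by Cauchy's theorem, $I_kg$ is holomorphic in $D_\eta$ and $(I_kg)'+2kI_kg=g$.

Direct substitution shows that \eqref{rec} with $k=0$ is solved by
\begin{equation}\label{U0}
W_0=-Y,\qquad\Theta_0=Y^2/2,\qquad V_0=Y-Z,\qquad G_0=YZ,
\end{equation}
provided that
\begin{equation}\label{YZ}
Y'=Y(2-Z),\qquad Z'=2(Y-Z).
\end{equation}
This is the classical phase plane system for radial solutions of $-\Delta v=2e^v$ in $\bR^4$; compare \cite{JL}. We need its connecting orbit in a complex domain.

\begin{lemma}\label{lem51}
For some $\eta_0\in(0,1]$, system \eqref{YZ} has a bounded holomorphic solution in $D_{\eta_0}$ such that $Y,Z>0$ on $\bR$, $e^{-2t}Y(t)\to1$ as $t\to-\infty$, and
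\begin{equation}\label{YZb}
|Y|+|Z|\le Ne^{2\re t},\qquad|Y-2|+|Z-2|\le Ne^{-\re t/2}\qquad\text{in }D_{\eta_0}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1=1$ and $(2n-2)y_n=-\sum_{j=1}^{n-1}y_jy_{n-j}/(j+1)$ for $n\ge2$. By induction $|y_n|\le1$. Hence
\[
Y=\sum_{n\ge1}y_ne^{2nt},\qquad Z=\sum_{n\ge1}\frac{y_n}{n+1}e^{2nt}
\]
solve \eqref{YZ} for $\re t<0$. They are positive for real $t$ near $-\infty$, and by \eqref{YZ} they stay positive as long as the real solution exists. The function $\mathcal L=Y-2\log Y+(Z-2)^2/4$ has compact sublevel sets in $\{Y>0\}$ and satisfies $\mathcal L'=-(Z-2)^2$. So the solution exists on $\bR$, and by LaSalle's principle it tends to $(2,2)$ as $t\to+\infty$.

The linearization at $(2,2)$ has eigenvalues $-1\pm i\sqrt3=2e^{\pm2\pi i/3}$. Let $\zeta\in\mathbb C^2$ be the coordinates of $(Y-2,Z-2)$ in an eigenbasis. Along a ray $t_0+\tau e^{i\phi}$ with $|\phi|\le\pi/12$,
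\[
\frac{d}{d\tau}|\zeta|\le\Big(2\cos\frac{7\pi}{12}+N|\zeta|\Big)|\zeta|\le-\frac12|\zeta|
\]
as long as $|\zeta|$ is small, because $2\cos(7\pi/12)<-1/2$. For a large real $t_0$, the solution therefore continues holomorphically to the sector $|\arg(t-t_0)|<\pi/12$, with $|\zeta|\le Ne^{-|t-t_0|/2}$. It is also holomorphic and bounded in a thin rectangle around $[-2,t_0+2]$. For small $\eta_0$, these two sets and $\{\re t<-1\}$ cover $D_{\eta_0}$.
\end{proof}

For $k\ge1$, system \eqref{rec} is linear in $U_k$. Dropping the index $k$ from the unknowns, it reads
\begin{equation}\label{lin}
\begin{aligned}
W'+(2k-2)W&=G+g_1,\\
\Theta'+(2k-4)\Theta&=YZW-YG+g_2,\\
V'+(2k+2)V&=-W',\\
G'+2kG&=\Theta'+YZV+(Y-Z)G+g_3,
\end{aligned}
\end{equation}
where
\begin{equation}\label{gs}
g_1=V_{k-1}',\qquad g_2=\sum_{j=1}^{k-1}W_jG_{k-j}-G_{k-1}',\qquad g_3=\sum_{j=1}^{k-1}V_jG_{k-j}.
\end{equation}

Let $\cE_+$ be the space of functions $g$ that are holomorphic in some $D_\eta$, real on $\bR$, and satisfy $|g(t)|\le Ne^{-\mu(\re t)_+}$ there for some $\mu>0$. Let $\cE\subset\cE_+$ be defined in the same way with the bound $Ne^{-\mu|\re t|}$. Here $\eta$, $\mu$, $N$ may depend on $g$. For vector functions, membership is understood componentwise.

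\begin{lemma}\label{lem52}
There are solutions $U_1,U_2,\dots$ of \eqref{rec} with $U_k,U_k'\in\cE_+$ for every $k\ge1$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $k$. Introduce the unknowns
\[
\Pi=\Theta+YW,\qquad Q=G+ZW,\qquad X=V+W,\qquad\xi=(W,Q,X)^T .
\]
By \eqref{YZ}, system \eqref{lin} is equivalent to
\begin{align}
\Pi'+(2k-4)\Pi&=g_2+Yg_1,\label{Pi}\\
\xi'&=M(t)\xi+g,\label{xi}
\end{align}
where
\[
M=\begin{pmatrix}2-2k-Z&1&0\\(2k-2)Y&-2k&YZ\\2k+2&0&-2k-2\end{pmatrix},\qquad
g=\begin{pmatrix}g_1\\g_3+\Pi'-(Y-Z)g_1\\0\end{pmatrix}.
\]
For the second row one uses $G-W'=(2k-2)W-g_1$ and $Z'-Y'-YZ=-2Z$. In Steps 1--3 we solve \eqref{xi}, assuming that $g\in\cE_+$ if $k\ge2$ and that $g\in\cE$ if $k=1$. Let $M_-$ and $M_+$ be the values of $M$ at $(Y,Z)=(0,0)$ and $(2,2)$.

{\bf Step 1: the left end.} The eigenvalues of $M_-$ are $2-2k$, $-2k$, $-2k-2$. For $k\ge2$ put $\xi_-=0$. For $k=1$ let $\xi_-$ be any real multiple of $(1,0,1)^T$, which spans the kernel of $M_-$. By \eqref{YZb}, for large $T$ the right side of
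\[
\xi(t)=\xi_-+\int_0^\infty e^{\tau M_-}\big[(M-M_-)\xi+g\big](t-\tau)\,d\tau
\]
is a contraction on the bounded holomorphic functions in $D_\eta\cap\{\re t<-T\}$. The fixed point solves \eqref{xi}, is real on the real axis, and converges exponentially to $\xi_-$ as $\re t\to-\infty$. Since \eqref{xi} is linear with bounded coefficients, $\xi$ extends holomorphically to $D_\eta$ and is bounded for $\re t\le0$.

{\bf Step 2: the right end.} The characteristic polynomial of $M_+$ is
\[
\nu^3+(6k+2)\nu^2+(12k^2+4k+4)\nu+8k(k^2-1).
\]
For $k\ge2$ its coefficients are positive and $(6k+2)(12k^2+4k+4)>8k(k^2-1)$. By the Routh--Hurwitz criterion its roots have negative real parts. After decreasing $\eta$, we get
\[
|e^{\tau(1+i\vartheta\eta)M_+}|\le Ne^{-\mu\tau}\qquad(\tau\ge0,\ |\vartheta|<1)
\]
for some $\mu>0$, which we take smaller than the decay rate of $g$. By Duhamel's formula along $\gamma_\vartheta$ and \eqref{YZb}, the function $\phi(\tau)=e^{\mu\tau}|\xi(\gamma_\vartheta(\tau))|$ satisfies
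\[
\phi(\tau)\le N+N\int_0^\tau e^{-\tau'/2}\phi(\tau')\,d\tau' .
\]
Gronwall's inequality gives $\xi\in\cE_+$.

For $k=1$ the roots are $0$ and $-4\pm2i$, and the kernel of $M_+$ is spanned by $e=(1,2,1)^T$. The same argument with $\mu=0$ shows that $\xi$ is bounded. Hence
\[
\xi'=M_+\xi+\tilde g,\qquad\tilde g=(M-M_+)\xi+g\in\cE_+ .
\]
Let $P$ be the spectral projection onto the kernel of $M_+$. Duhamel's formula gives $\xi-P\xi\in\cE_+$. Since $(P\xi)'=P\tilde g$, there is a real number $\ell(\xi)$ with
\begin{equation}\label{proj}
P\xi(t)=\ell(\xi)e-\int_0^\infty P\tilde g(t+\tau)\,d\tau .
\end{equation}
Thus $\xi-\ell(\xi)e\in\cE_+$.

{\bf Step 3: removing the limit when $k=1$.} Let $\xi^*$ be the solution with $g=0$ and $\xi_-=(1,0,1)^T$. We claim that $\ell(\xi^*)\ne0$. On the real axis the components of $\xi^*$ satisfy
\[
W'+ZW=Q,\qquad Q'+2Q=YZX,\qquad X'+4X=4W .
\]
Near $-\infty$ we have $W,X>0$. There $e^{2t}Q$ increases from the limit $0$, so $Q>0$ too. As long as all three components are positive, the functions $We^{\int_0^tZ}$, $e^{2t}Q$ and $e^{4t}X$ increase. Hence the components are positive on $\bR$, and
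\begin{equation}\label{lower}
Q(t)\ge Q(0)e^{-2t}>0\qquad\text{for }t\ge0 .
\end{equation}

Suppose that $\ell(\xi^*)=0$, and that $\xi^*=O(e^{-at})$ as $t\to+\infty$ for some $a\in[0,5/2]$. Then $\tilde g=O(e^{-(a+1/2)t})$ by \eqref{YZb}. The same bound follows for $P\xi^*$ from \eqref{proj}. It follows for $\xi^*-P\xi^*$ from Duhamel's formula, since the nonzero eigenvalues have real part $-4$. Starting from $a=0$, we reach $\xi^*=O(e^{-3t})$ in six steps. This contradicts \eqref{lower}, and the claim is proved.

By subtracting a multiple of $\xi^*$, we obtain for every $g\in\cE$ a solution $\xi\in\cE_+$ of \eqref{xi} that converges exponentially to a multiple of $(1,0,1)^T$ at the left end. In particular $Q\in\cE$. Since $M_-(1,0,1)^T=0$, we also have $\xi'\in\cE$.

{\bf Step 4: induction on $k$.} By \eqref{YZ} and \eqref{YZb}, $Y',Z'\in\cE$. So for $k=1$ we have $g_1,g_2\in\cE$ and $g_3=0$. We solve \eqref{Pi} by
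\[
\Pi(t)=-\int_0^\infty e^{-2\tau}(g_2+Yg_1)(t+\tau)\,d\tau .
\]
Then $\Pi,\Pi'\in\cE$, so $g\in\cE$, and Step 3 gives $U_1,U_1'\in\cE_+$. Moreover, $G_1=Q-ZW$ and $G_1'$ belong to $\cE$.

For $k=2$ it follows that $g_2+Yg_1=W_1G_1-G_1'+YV_1'\in\cE$. Hence
\[
\Pi(t)=-\int_0^\infty(g_2+Yg_1)(t+\tau)\,d\tau
\]
solves \eqref{Pi} and belongs to $\cE_+$. For $k\ge3$, the induction hypothesis gives $g_2+Yg_1\in\cE_+$, and we take $\Pi=I_{k-2}(g_2+Yg_1)\in\cE_+$. In both cases $g\in\cE_+$, so Steps 1 and 2 give $\xi\in\cE_+$. By \eqref{Pi} and \eqref{xi}, also $\Pi',\xi'\in\cE_+$. Therefore $U_k,U_k'\in\cE_+$.
\end{proof}

Lemma \ref{lem52} gives no uniformity in $k$. We use it for finitely many terms and construct the others by a contraction argument.

\begin{lemma}\label{lem53}
There are $\eta\in(0,\eta_0]$, $\Lambda\ge1$ and holomorphic solutions $U_1,U_2,\dots$ of \eqref{rec} in $D_\eta$, real on $\bR$, such that
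\begin{equation}\label{coef}
|W_k|+|\Theta_k|+d\,\big(|V_k|+|G_k|\big)\le\Lambda^kd^{-2k}\qquad\text{in }D_\eta,\quad k\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For now let $\eta\in(0,\eta_0]$ be arbitrary. In this proof the constants $N$, $N_2$, $N_3$ are independent of $k$ and $\eta$. For holomorphic $g$ put $\|g\|_n=\sup_{D_\eta}d^n|g|$, where $|\cdot|$ is the sum of the moduli of the components.

The function $d$ is Lipschitz with constant at most $2$. Cauchy's estimate on the disc of radius $d(t)/(2n+2)$ about $t$ therefore gives Nagumo's inequality
\begin{equation}\label{nag}
\|g'\|_{n+1}\le2(n+1)(1+1/n)^n\|g\|_n\le6(n+1)\|g\|_n,\qquad n\ge1 .
\end{equation}
Next, $|\gamma_\vartheta'|\le2$ and $d(\gamma_\vartheta(\tau))=(1-|\vartheta|)\eta(3+\tau_+)$. So $d(\gamma_\vartheta(\tau))\le e^{(\tau-\tau')/3}d(\gamma_\vartheta(\tau'))$ for $\tau'\le\tau$, and
\begin{equation}\label{Ik}
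\|I_kg\|_n\le2\|g\|_n\int_0^\infty e^{-2k\tau+n\tau/3}\,d\tau\le\frac2k\|g\|_n,\qquad0\le n\le3k .
\end{equation}
From $(I_kg)'=g-2kI_kg$ and from \eqref{nag}, respectively, we deduce
\begin{equation}\label{Ik2}
\|(I_kg)'\|_{2k}\le5\|g\|_{2k},\qquad\|(I_kg)'\|_{2k+1}\le36\|g\|_{2k}.
\end{equation}

Split $U$ into $a=(W,\Theta)$ and $b=(V,G)$. Then \eqref{lin} has the form
\[
a'+2ka=M_1a+M_2b+(g_1,g_2),\qquad b'+2kb=M_3b+Ja'+(0,g_3),
\]
where $J=\operatorname{diag}(-1,1)$, and the matrices $M_i$ are independent of $k$ and bounded and holomorphic in $D_{\eta_0}$. On the Banach space of holomorphic functions, real on $\bR$, with finite norm
\[
[U]_k=\|a\|_{2k}+\|b\|_{2k}+\|b\|_{2k+1},
\]
consider the affine map $U\mapsto\tilde U=(\tilde a,\tilde b)$ given by
\[
\tilde a=I_k\big(M_1a+M_2b+(g_1,g_2)\big),\qquad\tilde b=I_k\big(M_3b+J\tilde a'+(0,g_3)\big).
\]
We estimate $\tilde a$ by \eqref{Ik}, then $\tilde a'$ by \eqref{Ik2}, and then $\tilde b$ by \eqref{Ik} with $n=2k$ and $n=2k+1$. The result is
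\begin{gather*}
[\tilde U]_k\le\frac{N_2}k\big([U]_k+R_k\big),\\
R_k=\|g_1\|_{2k}+\|g_2\|_{2k}+\|g_3\|_{2k}+\|g_3\|_{2k+1}.
\end{gather*}
The linear part of the map obeys the same bound without $R_k$. Fix an integer $k_0\ge\max\{2,2N_2\}$. If $k\ge k_0$ and $R_k<\infty$, the map is a contraction. Its fixed point solves \eqref{lin} and satisfies $[U]_k\le2N_2R_k/k$.

Since $k_0$ does not depend on $\eta$, we may now take $U_1,\dots,U_{k_0-1}$ from Lemma \ref{lem52} and fix $\eta$ so small that their bounds hold in $D_\eta$. These functions decay exponentially as $\re t\to+\infty$, while $d\le3+(\re t)_+$. Hence $m_k=[U_k]_k$ is finite for $1\le k<k_0$.

For $k\ge k_0$ we define $U_k$ successively as the fixed point above, and again put $m_k=[U_k]_k$. This is possible because \eqref{nag} gives $\|b_{k-1}'\|_{2k}\le12k\,m_{k-1}$, so that by \eqref{gs},
\[
R_k\le12k\,m_{k-1}+3\sum_{j=1}^{k-1}m_jm_{k-j}<\infty .
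\]
Consequently, for some $N_3\ge1$,
\[
m_k\le N_3\Big(m_{k-1}+\sum_{j=1}^{k-1}m_jm_{k-j}\Big),\qquad k\ge k_0 .
\]
Let $c_1=\max\{1,m_1,\dots,m_{k_0-1}\}$ and $c_k=2N_3\sum_{j=1}^{k-1}c_jc_{k-j}$ for $k\ge2$. Then $c_k\ge c_1\ge1$, and $m_k\le c_k$ by induction. Finally, $c_k$ equals $(2N_3)^{k-1}c_1^k$ times the $(k-1)$-st Catalan number, which is at most $4^{k-1}$. Thus \eqref{coef} holds with $\Lambda=8N_3c_1$.
\end{proof}

We can now sum the series.

\begin{lemma}\label{lem54}
There are $c_0\in(0,1)$, $z_0>0$ and a smooth solution $(u,p)$ of \eqref{NS} with $f=0$ in the truncated cone $\mathcal C=\{z>z_0,\ r<c_0z\}$ such that
\begin{gather}
|u|\le N\min\{r^{-2},e^{2z}\},\qquad|u^z(0,z)+e^{2z}|\le N,\label{ub}\\
|p|\le N\min\{r^{-4},e^{4z}\}+N\min\{r^{-4},r^{-2}\}.\label{pb}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{coef}, the series \eqref{series} converges locally uniformly in the open set $\{(t,r)\in D_\eta\times\mathbb C:\ \Lambda|r|^2<d(t)^2\}$. There it may be differentiated and multiplied term by term. For real $t$ and $r>0$ in this set, it therefore defines a real solution of \eqref{axi}.

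Let $c_0=\eta/(4\sqrt\Lambda)$ and $z_0=1+2|\log(6c_0)|$. We claim that in $\mathcal C\cap\{r>0\}$,
\begin{equation}\label{rd}
r\le2c_0(3+t_+)=\frac{d(t)}{2\sqrt\Lambda}.
\end{equation}
This is clear if $r\le6c_0$. Otherwise $t\ge z+\log(6c_0)\ge z/2$, and so $r<c_0z\le2c_0t$. Hence the solution is defined in $\mathcal C\cap\{r>0\}$. By \eqref{U0}, \eqref{coef} and \eqref{rd},
\begin{equation}\label{asy}
\begin{gathered}
|u^z+r^{-2}Y|\le Nd^{-2},\qquad|u^r-r^{-1}V_0|\le Nrd^{-3}\le Nd^{-2},\\
|H-r^{-4}Y^2/2|\le Nr^{-2}d^{-2}.
\end{gathered}
\end{equation}
For real $t$ we have $d\ge3\eta$, so \eqref{rd} gives $d^{-2}\le N\min\{r^{-2},1\}$. By \eqref{YZb},
\[
Y+d\,|V_0|\le N\min\{1,e^{2t}\}=Nr^2\min\{r^{-2},e^{2z}\}.
\]
Together with $r\le d$, these inequalities give the bound for $|u|$ in \eqref{ub}. They also give \eqref{pb} for $p=H-|u|^2/2$.

It remains to extend the solution across the axis. Locally in $\mathcal C$, $u$ is bounded and $|p|\le Nr^{-2}$. Multiply a test function in $C_0^\infty(\mathcal C)$ by a cutoff that vanishes for $r<\delta$ and equals one for $r>2\delta$. The axis has codimension four, so the terms of the weak formulation that contain derivatives of the cutoff are $O\big(\delta^4(\delta^{-2}+\delta^{-3})\big)$. Letting $\delta\to0$, we see that $(u,p)$ solves \eqref{NS} in $\mathcal C$ in the sense of distributions.

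From $-\Delta p=\partial_i\partial_j(u_iu_j)$ and $\Delta u=\nabla\cdot(u\otimes u)+\nabla p$ we get $p,\nabla u\in L^n_{\mathrm{loc}}$ for every finite $n$. The usual bootstrap then shows that $(u,p)$ is smooth. Finally, $r^{-2}Y(t)\to e^{2z}$ as $r\to0$, so \eqref{asy} gives the second bound in \eqref{ub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) For large $R$ let $L=c_0R/4$. Then $B(Re_5,2L)\subset\mathcal C$, so
\[
u_R(x)=Lu(Re_5+Lx),\qquad p_R(x)=L^2p(Re_5+Lx)
\]
is a smooth solution of \eqref{NS} in $B_2$ with $f=0$. By \eqref{ub},
\[
|u_R(0)|\ge L(e^{2R}-N)\to\infty\qquad\text{as }R\to\infty .
\]
The cylinder $T=\{r<1,\ |z|<1\}$ satisfies $B_1\subset T\subset B_2$. By \eqref{ub} and \eqref{pb},
\begin{align*}
\int_T\big(|u_R|^2+|p_R|\big)\,dx&\le\frac N{L^2}\int_0^L\big(\min\{r^{-4},e^{8R}\}+\min\{r^{-4},r^{-2}\}\big)r^3\,dr\\
&\le\frac{N(R+\log L)}{L^2}\le\frac NR .
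\end{align*}
This proves (i).

(ii) We cut off the preceding solutions away from the axis. By \eqref{ub}, $|u_R|\le N/(Lr^2)$ in $B_2$. Interior estimates for bounded solutions show that $u_R$ and $\nabla p_R$ tend to zero, with all their derivatives, on the connected compact set
\[
A=\{1/16\le r\le1/8,\ |z|\le1\}.
\]
After subtracting constants we may assume that also $p_R\to0$ on $A$. The stream function $\psi_R=\int_0^r\rho^3u_R^z(\rho,z)\,d\rho$ satisfies
\[
|\psi_R|\le Nr^2/L,\qquad\partial_r\psi_R=r^3u_R^z,\qquad\partial_z\psi_R=-r^3u_R^r .
\]
So it also tends to zero on $A$ with all its derivatives.

Let $\chi(r)$ be smooth, equal to one for $r\le1/16$ and zero for $r\ge1/8$. In the slab $|z|\le1$ put
\[
\tilde u_R=\chi u_R+\chi'r^{-3}\psi_Re_5,\qquad\tilde p_R=\chi p_R .
\]
Then $\nabla\cdot\tilde u_R=\chi'(u_R^r+r^{-3}\partial_z\psi_R)=0$. The force $f_R=\tilde u_R\cdot\nabla\tilde u_R-\Delta\tilde u_R+\nabla\tilde p_R$ is supported in $A$ and tends to zero uniformly. Moreover, $\tilde u_R\to0$ in $L^2$ of the slab, and $\tilde u_R(0)=u_R(0)$.

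Apply a rigid motion that takes the origin to $e_5/4$ and the direction of the axis to $e_1$. The transformed solutions are defined in $\{|x_1|\le1\}\supset\overline{B_1^+}$ and vanish for $x_5\le1/8$. They have all the properties stated in (ii).
\end{proof}

\end{document}
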